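\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\def\eff{\textnormal{eff}}
\def\str{\textnormal{str}}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\cF{\mathcal F}
\def\one{\mathbf 1}
\def\sumn{\sum_{i=1}^n}
\def\sumk{\sum_{k=1}^K}
\def\cd{\xrightarrow{d}}
\def\cp{\xrightarrow{p}}

\title{\bf Efficient treatment effect estimation under covariate-adaptive randomization with arbitrarily distributed outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the outcomes of a randomized experiment have heavy tails, transforming them before comparing the treatment groups can greatly increase precision. Under covariate-adaptive randomization and constant quantile treatment effects, \citet{Li2024} proved that a stratified comparison of estimated scores is asymptotically normal if the outcome density is smooth. We show that the variance of this estimator can exceed the optimum by an arbitrarily large factor, even with two strata and no other covariates. We determine the optimal variance and construct an estimator that attains it, with arbitrary baseline covariates, under every stratum-based design whose allocation proportions converge. The outcome need not have moments, a density, or finite Fisher information. The associated Wald interval is valid uniformly over tight families of outcome distributions. A matching local asymptotic minimax bound holds at every distribution in the model. A convolution theorem holds under an overlap condition, and an example shows that without this condition the submodels on which it rests need not exist.
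\end{abstract}

\section{Introduction}

Randomized experiments are usually analyzed by comparing sample means. This works poorly for outcomes such as payments or cell counts, where a few units can dominate the averages. \citet{Athey2023} proposed to assume that the treatment shifts the outcome distribution by a constant $\tau$, and to compare the means of the estimated score $-f_0'/f_0$, where $f_0$ is the density of the control outcome. Their estimator is efficient under simple randomization when no covariates are recorded. \citet{Ghosh2021} studied rank-based estimators of a constant effect.

Many trials instead balance prognostic factors by permuted blocks \citep{Zelen1974}, biased coins \citep{Efron1971}, or minimization \citep{Pocock1975}. Inference for the average treatment effect under such covariate-adaptive designs is well developed \citep{Bugni2018,Bugni2019,Ye2022,Ma2026}, and its efficiency bound is known when the outcomes have finite variance \citep{Rafi2023,Armstrong2022}. There are also results for quantiles, distribution functions, and the Wilcoxon statistic \citep{ZhangZheng2020,Byambadalai2025,Lou2026a,Lou2026b}. Each of these works fixes its functional in advance, so the question of the best transformation of the outcome does not arise.

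The closest work to ours is \citet{Li2024}, who brought the score transformation to covariate-adaptive randomization. Their Theorem~5 shows that a stratified transformed difference-in-means estimator $\hat\tau_\str$ is asymptotically normal, with a variance $\sigma^2_\str$ that is the same for all designs with a given allocation proportion. Three questions remain. Firstly, there is no lower bound against which to judge $\sigma^2_\str$. Secondly, the theorem requires a twice differentiable density with finite Fisher information and an accurate estimate of the derivative of the score. This excludes Laplace, Pareto, and discrete outcomes. Lastly, covariates other than the strata are not used, a problem that the authors leave open.

We answer all three questions. We identify a variance $\sigma^2_\eff$, defined for every distribution in the shift model, and give a single estimator that attains it at all of them (Theorem~\ref{thm:main}). Its confidence interval is uniformly valid (Theorem~\ref{thm:ci}). We then prove that $\sigma^2_\eff$ is the exact local asymptotic minimax variance, again with no condition on the distribution (Theorem~\ref{thm:lam}). In the setting of \citet{Li2024}, $\sigma^2_\eff$ is a harmonic mean and $\sigma^2_\str$ is the corresponding arithmetic mean. Thus $\sigma^2_\eff<\sigma^2_\str$ unless the score satisfies an eigenvalue equation, and the ratio $\sigma^2_\str/\sigma^2_\eff$ is unbounded (Proposition~\ref{prop:form} and Corollary~\ref{cor:ratio}).

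Several of our tools are classical. Our definition of $\sigma^2_\eff$ extends the variational definition of Fisher information in \citet{Huber1964}. Its sample version is a score matching criterion \citep{Cox1985,Hyvarinen2005}, combined with covariate augmentation \citep{Zhang2008}. Growing families of estimating functions were used by \citet{Beran1974} and \citet{Newey1988} for adaptive estimation, and by \citet{Peng2005} for models with equal marginals. \citet{Stone1975} achieved adaptation without regularity conditions in the symmetric location model. The main new difficulty is the lower bound. The two arms must share both a covariate distribution and, up to a shift, an outcome distribution, and the usual tilted submodels meet these constraints only to first order. We restore the constraints exactly at a negligible cost in information.

Section~\ref{sec:frame} sets out the framework. Section~\ref{sec:est} presents the estimator and its optimality, Section~\ref{sec:comp} compares it with $\hat\tau_\str$, and Section~\ref{sec:disc} discusses limitations. All proofs are in the appendices.

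\section{Framework and notation}\label{sec:frame}

Unit $i=1,\ldots,n$ has potential outcomes $Y_i(1)$ and $Y_i(0)$ and a baseline covariate $X_i$, which takes values in any standard Borel space. Its stratum $S_i\in\{1,\ldots,K\}$ is a function of $X_i$. The number $K$ is fixed and $p_{[k]}=P(S_i=k)>0$. We observe $X_i$, the assignment $A_i\in\{0,1\}$, and $Y_i=Y_i(A_i)$. Let $p_{n[k]}$ be the fraction of units in stratum $k$, and let $\pi_{n[k]}$ be the fraction of those units that are treated. We drop the index $i$ for a generic unit.

\begin{assumption}\label{a1}
The vectors $(Y_i(1),Y_i(0),X_i)$ are independent with a common distribution.
\end{assumption}

\begin{assumption}\label{a2}
Given $S_1,\ldots,S_n$, the assignments are independent of $\{Y_i(1),Y_i(0),X_i\}_{i=1}^n$, and their conditional law does not depend on the population.
\end{assumption}

\begin{assumption}\label{a3}
For each $k$, $\pi_{n[k]}\cp\pi_{[k]}\in(0,1)$.
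\end{assumption}

These are the design conditions of \citet{Bugni2019}. They cover simple randomization, stratified blocks, biased coins, and minimization, where the strata are the combinations of factor levels. No rate is required in Assumption~\ref{a3}, and the targets may differ between strata.

Let $W=w(X)$ be a measurable function of the covariate, chosen by the analyst, with values in a standard Borel space.

\begin{assumption}\label{a4}
For some $\tau\in\mathbb R$, $(Y(1)-\tau,W)$ has the same distribution as $(Y(0),W)$.
\end{assumption}

With $W$ constant, this is the constant quantile treatment effects model of \citet{Athey2023} and \citet{Li2024}, and it is the case of main interest. The choice $W=S$ requires the same shift in every stratum. The choice $W=X$ is implied by an additive effect, $Y(1)=Y(0)+\tau$. We treat all choices at once.

Write $P^a$ for the law of $(Y(a),X)$. The law of the data depends on the population only through $P=(P^0,P^1)$. Let $\cM$ be the set of populations that satisfy Assumption~\ref{a4} and have positive stratum probabilities, and let $\tau(P)$ be the shift. Let $\Delta(P',P)$ be the larger of the total variation distances between the corresponding arms of $P'$ and $P$. Finally, put $U(a)=Y(a)-a\tau$.

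\section{Treatment effect estimator}\label{sec:est}

\subsection{Optimally transformed difference-in-means estimator}

Let $\cV$ be the space of functions $v(u,x)=g(u,w(x))-h(x)$, where $g$ and $h$ are bounded and measurable and $g$ has two bounded continuous derivatives in $u$. A prime denotes a derivative in $u$. Assumption~\ref{a4} gives
\begin{equation}\label{eq:moment}
E\,v(U(1),X)=E\,v(U(0),X),\qquad v\in\cV.
\end{equation}
Define the weights
$$
\omega_i=\frac{A_i}{\pi_{n[S_i]}}-\frac{1-A_i}{1-\pi_{n[S_i]}},
$$
so that $n^{-1}\sumn\omega_iz_i$ is the stratified difference in means of $z_1,\ldots,z_n$. By \eqref{eq:moment}, every $v\in\cV$ yields an estimating function $n^{-1}\sumn\omega_iv(Y_i-A_it,X_i)$ for $\tau$. Put
$$
D(v)=E\,v'(U(1),X),\qquad
\|v\|^2=E\bigg\{\frac{v(U(1),X)^2}{\pi_{[S]}}+\frac{v(U(0),X)^2}{1-\pi_{[S]}}\bigg\}.
$$
The limiting slope of the estimating function is $-D(v)$. Its asymptotic variance is
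\begin{equation}\label{eq:Q}
Q(v)=\sumk p_{[k]}\bigg\{\frac{\sigma^2_{[k]1}}{\pi_{[k]}}+\frac{\sigma^2_{[k]0}}{1-\pi_{[k]}}+(\mu_{[k]1}-\mu_{[k]0})^2\bigg\}=\min_c\|v-c(S)\|^2,
\end{equation}
where $\mu_{[k]a}$ and $\sigma^2_{[k]a}$ are the mean and variance of $v(U(a),X)$ in stratum $k$. The minimum is attained at $c(k)=(1-\pi_{[k]})\mu_{[k]1}+\pi_{[k]}\mu_{[k]0}$.

The estimator $\hat\tau_\str$ takes $v$ to be an estimate of the score. We instead minimize $Q(v)/D(v)^2$ over $\cV$. Define
\begin{equation}\label{eq:J}
J=\sup_{v\in\cV}\big\{2D(v)-\|v\|^2\big\}\in(0,\infty],\qquad \sigma^2_\eff=1/J.
\end{equation}
By rescaling $v$, we see that $J$ is the least constant with $D(v)^2\le J\|v\|^2$ on $\cV$, and that $J=\infty$ if there is no such constant. Since $\cV$ contains all functions of $S$, $\sigma^2_\eff$ is the infimum of $Q(v)/D(v)^2$ over $D(v)\neq0$.

To estimate the maximizer, fix a dictionary $\phi_1,\phi_2,\ldots\in\cV$. Let $\phi_1(u,x)=\tanh u$, and let the remaining elements enumerate
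$$
\frac{\cos(qu)}{1+q^2}\one\{w(x)\in B\},\qquad \frac{\sin(qu)}{1+q^2}\one\{w(x)\in B\},\qquad \one\{x\in C\}.
$$
Here $q$ is rational, and $B$ and $C$ range over countable algebras that generate the two Borel $\sigma$-fields. Choose nonrandom integers $d=d_n$ and penalties $\lambda=\lambda_n>0$ with
\begin{equation}\label{eq:tune}
d_n\to\infty,\qquad \lambda_n\to0,\qquad \kappa_n:=d_n/\lambda_n=o(n^{1/3}).
\end{equation}
For example, $d_n=\lceil n^{1/7}\rceil$ and $\lambda_n=n^{-1/7}$ will do. Put $\Phi=(\phi_1,\ldots,\phi_d)^\top$ and
$$
\hat m(t)=\frac1n\sumn\omega_i\Phi(Y_i-A_it,X_i).
$$
The first coordinate of $\hat m(t)$ is continuous and strictly decreasing, and it changes sign. Its root is our initial estimator $\tilde\tau$. With $\tilde U_i=Y_i-A_i\tilde\tau$, let
$$
\hat b=\frac1n\sumn\omega_iA_i\Phi'(\tilde U_i,X_i),\qquad
\hat\Gamma=\frac1n\sumn\omega_i^2\,\Phi(\tilde U_i,X_i)\Phi(\tilde U_i,X_i)^\top .
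$$
Then set $\hat\theta=(\hat\Gamma+\lambda I_d)^{-1}\hat b$ and $\hat J=\hat b^\top\hat\theta>0$. The estimator and its variance estimator are
$$
\hat\tau_\eff=\tilde\tau+\hat\theta^\top\hat m(\tilde\tau)/\hat J,\qquad \hat\sigma^2_\eff=1/\hat J .
$$
They may be defined arbitrarily on the event that some stratum has an empty arm, whose probability tends to zero.

\begin{remark}
The vector $\hat\theta$ maximizes a ridge-penalized sample version of \eqref{eq:J}. No density estimate or sample splitting is needed. Apart from $\phi_1$, the proofs use only two properties of the dictionary: the bounds $|\phi_j|,|\phi_j'|,|\phi_j''|\le1$, and the approximation property in Lemma~\ref{lem:dense}.
\end{remark}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a1}--\ref{a4} and \eqref{eq:tune},
$$
\sqrt n(\hat\tau_\eff-\tau)\cd N(0,\sigma^2_\eff),\qquad \hat\sigma^2_\eff\cp\sigma^2_\eff .
$$
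The same limits hold, with $\tau(P_n)$ in place of $\tau$, if the $n$th sample is drawn from any $P_n\in\cM$ with $\Delta(P_n,P)=O(n^{-1/2})$.
\end{theorem}

Theorem~\ref{thm:main} places no condition on the outcome distribution or on its relation to the covariates. Its second part shows that $\hat\tau_\eff$ is regular. When $\sigma_\eff=0$, the conclusion is that $\hat\tau_\eff-\tau=o_P(n^{-1/2})$. By Lemma~\ref{lem:score}, this case includes every outcome distribution that lacks an absolutely continuous density with finite Fisher information.

Let $z_{\alpha/2}$ be the upper $\alpha/2$ quantile of $Z\sim N(0,1)$. If $\sigma_\eff>0$, the interval $\hat\tau_\eff\pm z_{\alpha/2}\hat\sigma_\eff/\sqrt n$ has asymptotic coverage $1-\alpha$. The next result shows that it remains valid when $\sigma_\eff=0$, and when the population changes with $n$.

\begin{theorem}\label{thm:ci}
Suppose that \eqref{eq:tune} holds and that Assumptions~\ref{a1}--\ref{a3} hold when the $n$th sample is drawn from $P_n\in\cM$. If the stratum probabilities are bounded away from zero and the laws of $Y(0)$ are tight, then
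$$
\liminf_{n\to\infty}P_n\big\{|\hat\tau_\eff-\tau(P_n)|\le z_{\alpha/2}\hat\sigma_\eff/\sqrt n\big\}\ge1-\alpha .
$$
\end{theorem}

\subsection{Optimality}

We now compare $\hat\tau_\eff$ with all estimators, in the local minimax sense of \citet{Hajek1972}. Call a sequence $P_n\in\cM$ \emph{local at $P$} if $\Delta(P_n,P)\to0$ and Assumption~\ref{a3} holds along it. Let $L\ge0$ be a bounded, continuous, even loss function that is nondecreasing on $[0,\infty)$.

\begin{theorem}\label{thm:lam}
Suppose that Assumptions~\ref{a1}--\ref{a4} hold at $P$ and that \eqref{eq:tune} holds.
\begin{itemize}
\item[(i)] For every sequence $P_n$ local at $P$,
$$
\limsup_{n\to\infty}E_{P_n}L\big(\sqrt n\{\hat\tau_\eff-\tau(P_n)\}\big)\le E\,L(\sigma_\eff Z).
$$
\item[(ii)] For every sequence of estimators $T_n$, there is a sequence $P_n$ local at $P$ with
$$
\liminf_{n\to\infty}E_{P_n}L\big(\sqrt n\{T_n-\tau(P_n)\}\big)\ge E\,L(\sigma_\eff Z).
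$$
\end{itemize}
\end{theorem}

The two bounds coincide, so $\hat\tau_\eff$ is locally asymptotically minimax at every point of $\cM$. The bound depends on the design only through the targets $\pi_{[k]}$. In particular, minimization and permuted blocks have the same bound as simple randomization.

The sequences in Theorem~\ref{thm:lam} may approach $P$ slowly. The classical convolution theorem uses differentiable paths through $P$ itself, and for these we need one more condition.

\begin{assumption}\label{a5}
For at least one arm $a$, there is $\rho<1$ such that $E\{E(g\mid X)^2\}\le\rho E(g^2)$ for every square integrable $g=g(Y(a),W)$ with $E(g\mid W)=0$.
\end{assumption}

Assumption~\ref{a5} always holds when $W=X$. When $X=S$ and $W$ is constant, it fails only if, in each arm, the outcome determines a nonconstant function of the stratum. It therefore holds whenever the stratum-specific outcome densities are positive everywhere.

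\begin{theorem}\label{thm:conv}
Suppose that Assumptions~\ref{a1}--\ref{a5} hold at $P$ and that $\sigma_\eff>0$. There is a path $R_t\in\cM$ with $R_0=P$ and $\tau(R_t)=\tau+t$ that is differentiable in quadratic mean at $t=0$ and has the following property. If $\sqrt n\{T_n-\tau(R_{h/\sqrt n})\}$ has the same limit law under $R_{h/\sqrt n}$ for all $h\in\mathbb R$, then this law is the convolution of $N(0,\sigma^2_\eff)$ with another distribution.
\end{theorem}

Thus no regular estimator has a smaller asymptotic variance than $\hat\tau_\eff$. Assumption~\ref{a5} cannot simply be deleted. Let $H(P',P)$ be the larger, over the two arms, of the $L_2$ distances between the root densities.

\begin{prop}\label{prop:counter}
Let $X=S$ and $K=2$, let $W$ be constant, and let $\pi_{[k]}=1/2$. There are a population $P\in\cM$ with $\sigma_\eff>0$ and numbers $t_j\downarrow0$ such that
$$
t_j^{-1}\inf\{H(P',P):P'\in\cM,\ \tau(P')=\tau(P)+t_j\}\to\infty .
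$$
\end{prop}

At this population, no path with $R_0=P$ and $\tau(R_t)=\tau+t$ is differentiable in quadratic mean. This is why the unconditional result, Theorem~\ref{thm:lam}, is stated for general local sequences.

\section{Efficiency comparison}\label{sec:comp}

Consider the setting of \citet{Li2024}: $W$ is constant, $\pi_{[k]}=\pi$, and $Y(0)$ has an absolutely continuous density $f_0$ with score $\ell=-f_0'/f_0$ and information $I(f_0)=\int\ell^2f_0<\infty$. In our notation, the variance in their Theorem~5 is
$$
\sigma^2_\str=Q(\ell)/I(f_0)^2 .
$$
Let $(U,X)$ be distributed as $(U(1),X)$ with probability $1-\pi$ and as $(U(0),X)$ with probability $\pi$, and write $\tilde E$ for expectation under this mixture. The operator $Tg(u)=\tilde E[\tilde E\{g(U)\mid X\}\mid U=u]$ is self-adjoint on $L_2(f_0)$, with spectrum in $[0,1]$. Let $\xi$ be its spectral measure at the unit vector $\ell/I(f_0)^{1/2}$. Put
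$$
r_{[k]}(u)=\tilde E(\one\{S=k\}\mid U=u),\quad c_k=\int r_{[k]}\ell f_0,\quad \Sigma_{kl}=p_{[k]}\one\{k=l\}-\int r_{[k]}r_{[l]}f_0 .
$$

\begin{prop}\label{prop:form}
(i) In this setting, with $\sigma_0^2=\{\pi(1-\pi)I(f_0)\}^{-1}$,
$$
\sigma^2_\eff=\sigma_0^2\bigg\{\int\frac{\xi(dx)}{1-x}\bigg\}^{-1}\le\sigma_0^2\int(1-x)\,\xi(dx)\le\sigma^2_\str .
$$
The first inequality is strict unless $\ell$ is an eigenfunction of $T$. The second is an equality if $X=S$.

(ii) If moreover $X=S$, then
$$
\sigma_\eff^{-2}=\pi(1-\pi)\{I(f_0)+c^\top\Sigma^+c\},\qquad
\sigma^2_\str=\frac{I(f_0)-\sum_kc_k^2/p_{[k]}}{\pi(1-\pi)I(f_0)^2}.
$$
Here $\Sigma^+$ is the Moore--Penrose inverse, and $c^\top\Sigma^+c$ is read as $\infty$ if $c$ is not in the range of $\Sigma$. When it is finite, an optimal transformation is $g=\ell+\sum_k(\Sigma^+c)_kr_{[k]}$.

(iii) If instead $W=X$, with arbitrary targets $\pi_{[k]}$, then $\sigma_\eff^{-2}=E\{\pi_{[S]}(1-\pi_{[S]})I_X\}$, where $I_x\in(0,\infty]$ is the Fisher information for location of $Y(0)$ given $X=x$.
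\end{prop}

The quantity $\sigma_0^2$ is the bound of \citet{Athey2023}, which ignores covariates. Part (ii) shows what the score misses. Stratification removes the part of the transformed outcome that the stratum predicts, so it pays to bend the transformation toward the functions $r_{[k]}$. The resulting gain can be arbitrarily large.

\begin{corollary}\label{cor:ratio}
Let $Y(0)$ be standard Cauchy, $Y(1)=Y(0)+\tau$, $X=S\in\{1,2\}$, $W$ constant, and $\pi_{[k]}=\pi$. Suppose that $P\{S=1\mid Y(0)=u\}=\{1+u(u^2+\delta^2)^{-1/2}\}/2$ for some $\delta>0$. With $\Pi=3.14\ldots$,
$$
\frac{\sigma^2_\str}{\sigma^2_\eff}\sim\frac{8}{\Pi^2}\Big(1-\frac8{\Pi^2}\Big)\frac1\delta\to\infty\qquad(\delta\to0).
$$
\end{corollary}

For each $\delta$, the stratum-specific densities here are smooth and positive, with bounded logarithmic derivatives. The example thus satisfies the distributional conditions of \citet{Li2024}, and both estimators use the same data and the same model.

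\section{Discussion}\label{sec:disc}

We have found the smallest asymptotic variance for estimating a constant quantile treatment effect under covariate-adaptive randomization. One estimator attains it for every outcome distribution and every set of baseline covariates.

The results are asymptotic, and we report no simulations. Condition \eqref{eq:tune} guarantees efficiency but does not say how to choose or scale the dictionary at a given sample size. When $\sigma_\eff=0$, we do not identify the optimal rate, and the interval may be conservative. All the results rely on Assumption~\ref{a4}, and an analyst should take $W$ nonconstant only if the stronger model is credible. Designs that balance continuous covariates directly, and designs with a growing number of strata, are not covered.

\appendix

\section{Proof of main results}\label{app:main}

Let $\cF_n$ be the $\sigma$-field generated by all strata and assignments. By Assumptions~\ref{a1} and \ref{a2}, the pairs $(Y_i,X_i)$ are independent given $\cF_n$, with laws $P^{A_i}(\cdot\mid S=S_i)$. We use this conditioning argument, due to \citet{Bugni2018}, throughout. The lemmas are proved in Appendix~\ref{app:lem}.

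\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:ci}}

\begin{lemma}\label{lem:dense}
For every $P\in\cM$ and $v\in\cV$, there are finite linear combinations $v_j$ of dictionary elements with $\|v_j-v\|\to0$ and $D(v_j)\to D(v)$.
\end{lemma}

\begin{lemma}\label{lem:cont}
Let $P_n,P\in\cM$ and $\Delta_n=\Delta(P_n,P)\to0$. There is a constant $C$ such that, for all large $n$ and all $v\in\cV$ with $|v|,|v'|\le M$,
$$
|D_{P_n}(v)-D_P(v)|\le CM\Delta_n,\qquad \big|\|v\|_{P_n}^2-\|v\|_P^2\big|\le CM^2\Delta_n .
$$
\end{lemma}

Call a sequence $P_n\in\cM$ \emph{admissible} if Assumption~\ref{a3} holds along it and the numbers $p_{[k]}$ and $E\phi_1'(Y(0))$ are bounded away from zero. Local sequences are admissible, and so are the sequences in Theorem~\ref{thm:ci}. Put $\tau_n=\tau(P_n)$. With expectations taken under $P_n$, let $b=D(\Phi)$, and let $\Gamma$ be the symmetric matrix with $\vartheta^\top\Gamma\vartheta=\|\vartheta^\top\Phi\|^2$. Define
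$$
\theta=(\Gamma+\lambda I_d)^{-1}b,\qquad J_n=b^\top\theta,\qquad \bar v_n=\theta^\top\Phi/\sqrt{J_n},\qquad q_n=Q(\bar v_n).
$$
Since $J_n=\theta^\top\Gamma\theta+\lambda|\theta|^2$, we have
\begin{equation}\label{eq:vbar}
q_n\le\|\bar v_n\|^2\le1,\qquad D(\bar v_n)=\sqrt{J_n},\qquad |\bar v_n|,|\bar v_n'|\le\sqrt{\kappa_n}.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $P_n$ be admissible. Then $\hat J/J_n\cp1$, and $\sqrt{n\hat J}\,(\hat\tau_\eff-\tau_n)\cd N(0,q)$ along every subsequence on which $q_n\to q$. If also $\Delta(P_n,P)\to0$, then $\liminf J_n\ge J(P)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta(P_n,P)=O(n^{-1/2})$, which includes the case $P_n=P$. The stratum probabilities differ from those of $P$ by $O(n^{-1/2})$. The law of the strata and assignments under $P_n$ is therefore contiguous to their law under $P$. So Assumption~\ref{a3} holds along $P_n$, and the sequence is admissible.

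If $J=\infty$, then $J_n\to\infty$ and both claims follow from Lemma~\ref{lem:exp}. Suppose that $J<\infty$. Let $c_n$ attain the minimum in \eqref{eq:Q} for $\bar v_n$ under $P_n$, so that $|c_n|\le\sqrt{\kappa_n}$. Lemma~\ref{lem:cont}, \eqref{eq:vbar}, and $\kappa_n=o(\sqrt n)$ give
$$
\sqrt{J_n}+o(1)=D_P(\bar v_n-c_n)\le\sqrt J\,\|\bar v_n-c_n\|_P=\sqrt{J\{q_n+o(1)\}}.
$$
Since $q_n\le1$ and $\liminf J_n\ge J>0$, it follows that $J_n\to J$ and $q_n\to1$. Lemma~\ref{lem:exp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Every subsequence has a further subsequence on which $q_n\to q\le1$. Along it, by Lemma~\ref{lem:exp}, the coverage tends to $P(\sqrt q\,|Z|\le z_{\alpha/2})\ge1-\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lam}}\label{app:lam}

We need two more lemmas. In this subsection and the next, $\int$ denotes integration with respect to $du\,P_W(dw)$ unless another measure is shown.

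\begin{lemma}\label{lem:score}
If $J<\infty$, there are square integrable $s_a=s_a(U(a),X)$, $a=0,1$, with the following properties.
\begin{itemize}
\item[(i)] $E(s_1\mid X)=E(s_0\mid X)$, $E s_a=0$, and $E\{\pi_{[S]}s_1^2+(1-\pi_{[S]})s_0^2\}=J$.
\item[(ii)] Put $\beta_a(u,w)=E\{s_a\mid U(a)=u,W=w\}$ and $\ell=\beta_1-\beta_0$. Given $W=w$, $Y(0)$ has a density $f(u,w)$ that is absolutely continuous in $u$, with $f'=-\ell f$. As $t\to0$,
$$
\sqrt{f(u+t,w)}=\sqrt{f(u,w)}\,\{1-t\ell(u,w)/2\}+o(t)\quad\text{in }L_2(du\,P_W(dw)).
$$
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:lan}
Let $R_t$ be a path of populations whose two arms are differentiable in quadratic mean at $t=0$, with scores $s_0$ and $s_1$. Suppose that Assumptions~\ref{a1}--\ref{a3} hold at $R_0$. Then, under $R_0$, the log likelihood ratio of the data for $R_{h/\sqrt n}$ against $R_0$ is $hZ_n-h^2J_s/2+o_P(1)$, where $Z_n\cd N(0,J_s)$ and $J_s=E\{\pi_{[S]}s_1^2+(1-\pi_{[S]})s_0^2\}$.
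\end{lemma}

Suppose that this expansion holds with $J_s>0$ and that $\tau(R_t)=\tau(R_0)+t$. The local asymptotic minimax theorem \citep[Theorem~3.11.5]{VW1996} then states that, for any estimators $T_n$,
\begin{equation}\label{eq:hajek}
\sup_{\mathcal H\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in\mathcal H}E_{R_{h/\sqrt n}}L\big(\sqrt n\{T_n-\tau(R_{h/\sqrt n})\}\big)\ge E\,L(Z/\sqrt{J_s}).
\end{equation}
The convolution theorem \citep[Theorem~3.11.2]{VW1996} states that a limit law common to all $h$ has $N(0,1/J_s)$ as a convolution factor.

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
For part (i), pass to a subsequence on which $q_n\to q\le1$ and $J_n\to J'\in[J,\infty]$. By Lemma~\ref{lem:exp}, $\sqrt n(\hat\tau_\eff-\tau_n)\cd N(0,q/J')$, and $q/J'\le\sigma^2_\eff$. The claim follows because $E\,L(\sigma Z)$ is nondecreasing in $\sigma$.

Part (ii) is trivial if $J=\infty$, so let $J<\infty$. After subtracting a constant from the treated outcomes, we may assume that $\tau(P)=0$. We proceed in four steps.

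(I) We tilt $P$ so that the shift constraint holds to first order. Let $s_X=E(s_a\mid X)$, and write $[y]_t=y\one\{|y|\le|t|^{-1/2}\}$. For small $t\neq0$, put
$$
s_{a,t}=[s_X]_t-E[s_X]_t+[s_a-s_X]_t-E([s_a-s_X]_t\mid X),\qquad d\tilde R^a_t=(1+ts_{a,t})\,dP^a,
$$
and let $\tilde R_0=P$. Then $|ts_{a,t}|\le4|t|^{1/2}$ and $s_{a,t}\to s_a$ in $L_2$. Hence $\tilde R_t^0$ and $\tilde R_t^1$ are probability measures with the same $X$-marginal, and they are differentiable in quadratic mean with scores $s_0$ and $s_1$.

Under $\tilde R^a_t$, the pair $(Y(a),W)$ has density $(1+t\beta_{a,t})f\le2f$, where $|t\beta_{a,t}|\le4|t|^{1/2}$ and $\beta_{a,t}\to\beta_a$ in $L_2(f)$. Let $\nu_{a,t}$ be the density of $(Y(a)-at,W)$. Lemma~\ref{lem:score}(ii) and the continuity of translation in $L_2$ give
$$
\sqrt{\nu_{a,t}}=\sqrt f\,\{1+t(\beta_a-a\ell)/2\}+o(t).
$$
Since $\beta_1-\ell=\beta_0$, we obtain $\int(\sqrt{\nu_{1,t}}-\sqrt{\nu_{0,t}})^2=o(t^2)$. In particular, $\delta_t:=\frac12\int|\nu_{1,t}-\nu_{0,t}|=o(t)$.

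Put $e_{a,t}(u,w)=(\nu_{1-a,t}-\nu_{a,t})(u-at,w)$. For $x\ge0$ and $0\le y\le2f$, we have $x+y\le4(|x-y|+f)$, and hence $(x-y)^2\le8(|x-y|+f)(\sqrt x-\sqrt y)^2$. Therefore, with $0/0=0$,
\begin{equation}\label{eq:resid}
\int\frac{e_{a,t}^2}{|e_{a,t}|+f}=o(t^2),\qquad a=0,1 .
\end{equation}

(II) We restore the constraint exactly. For $0\le\epsilon\le1$, define
$$
\eta_{a,t}(u+at,w)=(\nu_{1-a,t}-\nu_{a,t})_+(u,w)+\epsilon f(u,w)
$$
and
\begin{equation}\label{eq:repair}
R^a_t(du,dx)=\frac{\tilde R^a_t(du,dx)+\eta_{a,t}(u,w(x))\,du\,P_X(dx)}{1+\epsilon+\delta_t}.
\end{equation}
The densities $\nu_{0,t}$ and $\nu_{1,t}$ have the same $W$-marginal, so $\int\eta_{0,t}\,du=\int\eta_{1,t}\,du$ for almost every $w$. Thus $R^0_t$ and $R^1_t$ are probability measures with the same $X$-marginal. In both arms, $(Y(a)-at,W)$ has density proportional to $\max(\nu_{0,t},\nu_{1,t})+\epsilon f$. Hence $R_t\in\cM$ and $\tau(R_t)=t$. Moreover, $\Delta(R_t,P)\le\epsilon+o(1)$ as $t\to0$.

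(III) We compute the information. Fix $\epsilon>0$. Attach to each unit a label that records from which of the two terms in \eqref{eq:repair} it was drawn. The covariate and the label have the same joint law in both arms, so the label can be treated as an extra covariate. Any estimator remains available when the labels are observed.

For $e\ge0$, we have $(\sqrt{e+\epsilon f}-\sqrt{\epsilon f})^2\le\epsilon^{-1}e^2/(e+f)$, and the right side increases with $e$. So \eqref{eq:resid} with $a=0$ gives $\sqrt{\eta_{a,t}(u+at,w)}=\sqrt{\epsilon f(u,w)}+o(t)$ in $L_2$ for both arms. By Lemma~\ref{lem:score}(ii),
$$
\sqrt{\eta_{a,t}}=\sqrt{\epsilon f}\,(1+ta\ell/2)+o(t).
$$
Since $\delta_t=o(t)$, the labelled path is differentiable in quadratic mean. Its score in arm $a$ is $s_a$ on the first label and $a\ell$ on the second. At $t=0$ the stratum probabilities are those of $P$, so Assumption~\ref{a3} holds. Lemma~\ref{lem:lan} therefore applies, with an information $J_\epsilon$ satisfying
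$$
\frac{J}{1+\epsilon}\le J_\epsilon\le J+\epsilon\int\ell^2f .
$$
In particular, $J_\epsilon\to J$ as $\epsilon\to0$. By contiguity, Assumption~\ref{a3} also holds along $R_{h/\sqrt n}$ for every $h$.

(IV) We let $\epsilon\to0$. For $\epsilon=1/j$, \eqref{eq:hajek} provides a finite set $\mathcal H_j$ and an integer $n_j$ such that the following hold for all $n\ge n_j$. The maximum risk of $T_n$ over $h\in\mathcal H_j$ is at least $E\,L(Z/\sqrt{J_{1/j}})-1/j$. For each $h\in\mathcal H_j$, $\Delta(R_{h/\sqrt n},P)\le2/j$, and the event $\max_k|\pi_{n[k]}-\pi_{[k]}|>1/j$ has probability at most $1/j$ under $R_{h/\sqrt n}$. Take the $n_j$ increasing. For $n_j\le n<n_{j+1}$, let $P_n$ be the population that attains the maximum risk. This sequence is local at $P$ and satisfies (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

\begin{proof}
We keep the notation of Section~\ref{app:lam} and modify $\tilde R_t$ so that $\delta_t=o(t^2)$. Let $a$ be the arm in Assumption~\ref{a5}, and write $e=e_{a,t}$. Note that $\int e\,du=0$ for almost every $w$. Put
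$$
e_1=(e/f)\one\{|e|\le f,\ f>0\},\qquad e_2=e_1-E(e_1\mid W).
$$
By \eqref{eq:resid}, $\int e_1^2f=o(t^2)$ and $\int|e-e_1f|=o(t^2)$. Also $E|E(e_1\mid W)|\le\int|e-e_1f|$. Hence
$$
\int e_2^2f=o(t^2),\qquad \int|e-e_2f|=o(t^2).
$$

The operator $\mathcal Kg=E\{E(g\mid X)\mid Y(a),W\}$ maps the space $\{g\in L_2(f):E(g\mid W)=0\}$ into itself. It is self-adjoint and nonnegative, with norm at most $\rho$. Let $g=(1-\mathcal K)^{-1}e_2$ and $z=g-E(g\mid X)$. Then
$$
E(z\mid X)=0,\qquad E\{z\mid Y(a),W\}=e_2,\qquad Ez^2=o(t^2).
$$
Let $z_1$ be $z\one\{|z|\le1/4\}$ minus its conditional mean given $X$. Then $|z_1|\le1/2$, $Ez_1^2=o(t^2)$, and $E|z-z_1|\le8Ez^2=o(t^2)$.

Replace the density $1+ts_{a,t}$ of $\tilde R^a_t$ by $1+ts_{a,t}+z_1$, which is at least $1/4$ for small $t$. This changes neither the $X$-marginal nor the score. It changes the density of $(Y(a),W)$ by $e$, up to an $L_1$ error of $o(t^2)$. So now $\delta_t=o(t^2)$.

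Apply \eqref{eq:repair} with $\epsilon=0$. We obtain $R_t\in\cM$ with $R_0=P$ and $\tau(R_t)=t$. It lies within $o(t^2)$ of $\tilde R_t$ in total variation, and hence within $o(t)$ in Hellinger distance. It is therefore differentiable in quadratic mean with scores $s_0$ and $s_1$. By Lemma~\ref{lem:score}(i), Lemma~\ref{lem:lan} applies with $J_s=J$, and the convolution theorem gives the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

\begin{proof}
Let $t_j=4^{-j^2}$. Define $z(u)=\operatorname{dist}(u,t_i\mathbb Z)$ on $[2^{-i},2^{1-i})$ for $i\ge1$, and $z=0$ elsewhere. The function $z$ is $1$-Lipschitz. The set $B_0=\{z'=1\}$ occupies half of each of these intervals. Let $\psi$ be smooth and positive, with $\psi=1$ on $[-1,2]$, $\psi(3)=1/2$, and $\psi(u)=u^{-2}$ for $|u|\ge4$.

Let $Y(1)=Y(0)=U$ have the density $f_0=C(z+\psi)$, which is bounded and has finite Fisher information. Put $B=B_0\cup[3,\infty)$, and let $S=1$ if and only if $U\in B$. Then $\int_Bf_0'\,du=C(1/2-1/2)=0$, so the score $\ell$ satisfies $E(\ell\mid S)=0$. Hence $D(v)=E\{v(U,S)\ell(U)\}$ for all $v\in\cV$. This gives $J\le I(f_0)/4<\infty$.

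Fix $t=t_j$ with $j\ge2$. Let $N$ be the set of $u$ such that $[u,u+t]$ contains the point $3$, a point $2^{-i}$ with $i\ge0$, or a multiple of $t_{j-1}/2$ in $[0,1]$. Its length is $O(j^2t_j+t_j/t_{j-1})=O(16^{-j})$. Outside $N$, $\one_B(u+t)=\one_B(u)$ almost everywhere. For $u\in B_0\setminus N$, we have $z(u+t)-z(u)=t\one\{u\ge2^{1-j}\}$, because $z$ is $t$-periodic on each interval with $i\ge j$.

Put $\chi_a=\one_B(Y(a)-at)-\one\{S=1\}$. Under $P$, we have $\chi_0=0$, $E\chi_1^2=O(16^{-j})$, and
$$
E\chi_1=\int_B\{f_0(u+t)-f_0(u)\}\,du=Ct\Big\{\frac{1-2^{1-j}}2-\frac12+O(16^{-j})\Big\}=-Ct\{2^{-j}+O(16^{-j})\}.
$$
If $P'\in\cM$ has shift $t$, then $E_{P'}\chi_1=E_{P'}\chi_0$. Write $H=H(P',P)$. The Cauchy--Schwarz inequality gives $|E_{P'}\chi_a-E\chi_a|\le2H(E\chi_a^2)^{1/2}+H^2$. Thus $t2^{-j}=O(H4^{-j}+H^2)$, uniformly in $P'$. So $H/t$ is at least a constant multiple of $\min\{2^j,(2^jt_j)^{-1/2}\}$, which tends to infinity.
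\end{proof}

\subsection{Proof of Proposition~\ref{prop:form} and Corollary~\ref{cor:ratio}}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
In the setting of (i), $\|v\|^2=\tilde Ev^2/\{\pi(1-\pi)\}$. Integration by parts gives $D(g-h)=\tilde E(g\ell)$. The functions allowed in $\cV$ are dense in the respective $L_2$ spaces, so
\begin{equation}\label{eq:L2}
J=\pi(1-\pi)\sup_{g,h}\big[2\tilde E(g\ell)-\tilde E\{g(U)-h(X)\}^2\big],
\end{equation}
where $g$ and $h$ range over all square integrable functions. Maximizing over $h$ leaves $2\langle g,\ell\rangle-\langle g,(1-T)g\rangle$. By the spectral theorem, its supremum is $I(f_0)\int(1-x)^{-1}\xi(dx)$. By \eqref{eq:Q},
$$
\pi(1-\pi)Q(\ell)=\tilde E\{\ell-\tilde E(\ell\mid S)\}^2\ge\langle\ell,(1-T)\ell\rangle=I(f_0)\int(1-x)\,\xi(dx),
$$
with equality if $X=S$. The harmonic mean of $1-x$ under $\xi$ is less than its arithmetic mean unless $\xi$ is a point mass, that is, unless $\ell$ is an eigenfunction. This proves (i) and the formula for $\sigma^2_\str$ in (ii).

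For $X=S$, regard $h$ as a vector in $\mathbb R^K$ and maximize \eqref{eq:L2} over $g$ first. The maximizer is $g=\ell+\sum_kh_kr_{[k]}$, and the value of the bracket is $I(f_0)+2c^\top h-h^\top\Sigma h$. Maximizing over $h$ proves (ii).

For (iii), if $EI_X=\infty$, then $J=\infty$ by Lemma~\ref{lem:score}(ii). Otherwise $D(v)=E(v\ell)$, where $\ell$ is now the conditional score, and $\|v\|^2=E[v^2/\{\pi_{[S]}(1-\pi_{[S]})\}]$. The space $\cV$ is dense in $L_2(P^0)$, where the maximizer is $v=\pi_{[S]}(1-\pi_{[S]})\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Put $\zeta(u)=u(u^2+\delta^2)^{-1/2}$ and $e=E(\zeta\ell)=E\zeta'(U)$. Then $p_{[k]}=1/2$, $c=(e/2,-e/2)^\top$, and $I(f_0)=1/2$. The Cauchy integral $E\{1-\zeta(U)^2\}=\delta/(1+\delta)$ gives $\Sigma_{11}=\Sigma_{22}=-\Sigma_{12}=\delta/\{4(1+\delta)\}$. Proposition~\ref{prop:form}(ii) then yields
$$
\sigma^2_\str/\sigma^2_\eff=(1-2e^2)\{1+2e^2(1+\delta)/\delta\}.
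$$
As $\delta\to0$, the kernel $\zeta'/2$ is an approximate identity, so $e\to2f_0(0)=2/\Pi$.
\end{proof}

\section{Proof of lemmas}\label{app:lem}

\subsection{Proof of Lemma~\ref{lem:dense}}

\begin{proof}
Simple functions over a generating algebra are dense in $L_2$, which takes care of $h$. For $g$, let $\chi$ be a smooth function supported in $[-1,1]$ and equal to one near zero. For an integer $m$, let $g_m$ be the $2\Pi m$-periodic extension in $u$ of $g(u,w)\chi(u/m)$. Then $g_m\to g$ and $g_m'\to g'$ boundedly and pointwise. The Fej\'er means of $g_m$ converge to $g_m$ in the same sense. They are trigonometric polynomials with rational frequencies and bounded measurable coefficients depending on $w$. Approximate these coefficients in $L_2(P_W)$ by simple functions. At each stage, both $\|\cdot\|$ and $D$ converge.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cont}}

\begin{proof}
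The function $\varphi(t)=E_P\tanh\{Y(1)-t\}-E_P\tanh Y(0)$ is strictly decreasing, with $\varphi(\tau)=0$ and $\varphi'(\tau)<0$. By \eqref{eq:moment} under $P_n$, $|\varphi(\tau_n)|\le4\Delta_n$. Hence $|\tau_n-\tau|=O(\Delta_n)$. The first bound follows from $D(v)=E\,v'(Y(0),X)$. The second follows because $v^2$ is bounded by $M^2$ and is $2M^2$-Lipschitz in $u$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exp}}

\begin{proof}
Put $U_i=Y_i-A_i\tau_n$ and $M_n(v)=n^{-1/2}\sumn\omega_iv(U_i,X_i)$. We work on the event in $\cF_n$ that every $\pi_{n[k]}$ lies between $\pi_{[k]}/2$ and $(1+\pi_{[k]})/2$. Its probability tends to one, and the weights are bounded on it.

(I) We first study $M_n$. By \eqref{eq:moment}, $\sum_kp_{[k]}(\mu_{[k]1}-\mu_{[k]0})=0$. Hence $M_n(v)=M_{n1}+M_{n2}$, where
$$
M_{n1}=\frac1{\sqrt n}\sumn\omega_i\{v(U_i,X_i)-\mu_{[S_i]A_i}\},\qquad
M_{n2}=\sqrt n\sumk(p_{n[k]}-p_{[k]})(\mu_{[k]1}-\mu_{[k]0}).
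$$
Write \eqref{eq:Q} as $Q=Q_1+Q_2$, where $Q_1$ collects the variance terms. Given $\cF_n$, $M_{n1}$ is a sum of independent centered terms, with variance
$$
\sumk p_{n[k]}\bigg\{\frac{\sigma^2_{[k]1}}{\pi_{n[k]}}+\frac{\sigma^2_{[k]0}}{1-\pi_{n[k]}}\bigg\}=\{1+o_P(1)\}Q_1(v).
$$
Also $M_{n2}^2\le O_P(1)Q_2(v)$, by the Cauchy--Schwarz inequality. The $o_P(1)$ and $O_P(1)$ terms have $\cF_n$-measurable bounds that do not depend on $v$. Conditional Markov inequalities therefore give
\begin{equation}\label{eq:Mn}
|M_n(\Phi)|=O_P(\sqrt d),\qquad |M_n(\vartheta_n^\top\Phi)|\le O_P(1)(\vartheta_n^\top\Gamma\vartheta_n)^{1/2}
\end{equation}
for every $\cF_n$-measurable vector $\vartheta_n$.

Now take $v=\bar v_n$. By \eqref{eq:vbar}, the terms of $M_{n1}$ are uniformly $O(\sqrt{\kappa_n/n})=o(1)$. Lindeberg's theorem shows that its conditional characteristic function at $s$ is $\exp(-s^2Q_1/2)+o_P(1)$. The term $M_{n2}$ is $\cF_n$-measurable. It equals $n^{-1/2}\sum_i(\mu_{[S_i]1}-\mu_{[S_i]0})$, a normalized sum of bounded independent centered variables with variance $Q_2$. Hence $M_n(\bar v_n)\cd N(0,q)$ whenever $q_n\to q$.

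(II) We next treat the initial estimator. For fixed $s$, Taylor's theorem and Chebyshev's inequality give
$$
\sqrt n\,\hat m_1(\tau_n+s/\sqrt n)=M_n(\phi_1)-s\{b_1+o_P(1)\}.
$$
Here $M_n(\phi_1)=O_P(1)$, $b_1=E\phi_1'(Y(0))$ is bounded away from zero, and $\hat m_1$ is decreasing. Therefore $\tilde\tau-\tau_n=O_P(n^{-1/2})$. Also $J_n\ge b_1^2/(\Gamma_{11}+\lambda)$ is bounded away from zero.

(III) We now control $\hat\theta$. Let $\Gamma^\circ$ be $\Gamma$ with $p_{[k]}$ and $\pi_{[k]}$ replaced by $p_{n[k]}$ and $\pi_{n[k]}$. It is the conditional mean, given $\cF_n$, of $\hat\Gamma$ evaluated at $\tau_n$ in place of $\tilde\tau$. The entries of $\Phi\Phi^\top$ and $\Phi'$ are bounded and Lipschitz in $u$, with absolute constants. Summing the second moments of the entries and using (II), we get
$$
\|\hat\Gamma-\Gamma^\circ\|_{\rm op}=O_P(d/\sqrt n),\qquad|\hat b-b|=O_P(\sqrt{d/n}).
$$
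The matrices $\Gamma^\circ$ and $\Gamma$ are combinations of the same $2K$ nonnegative definite matrices, and the ratios of their coefficients tend to one. So $(1-\varepsilon_n)\Gamma\preceq\Gamma^\circ\preceq(1+\varepsilon_n)\Gamma$ with $\varepsilon_n=o_P(1)$.

Put $G=\Gamma+\lambda I_d$ and $|x|_G=|G^{1/2}x|$, and define
$$
B^\circ=G^{-1/2}(\Gamma^\circ+\lambda I_d)G^{-1/2},\quad \hat B=G^{-1/2}(\hat\Gamma+\lambda I_d)G^{-1/2},\quad \gamma=G^{-1/2}b,\quad \hat\gamma=G^{-1/2}\hat b .
$$
Then $|\gamma|^2=J_n$, and
$$
\|B^\circ-I_d\|_{\rm op}=o_P(1),\qquad \|\hat B-B^\circ\|_{\rm op}=O_P(\kappa_n/\sqrt n),\qquad |\hat\gamma-\gamma|=O_P(\sqrt{\kappa_n/n}).
$$
Hence $\hat J=\hat\gamma^\top\hat B^{-1}\hat\gamma=J_n\{1+o_P(1)\}$. Let $\theta^\circ=(\Gamma^\circ+\lambda I_d)^{-1}b$, which is $\cF_n$-measurable. Since $G^{1/2}\theta=\gamma$, $G^{1/2}\theta^\circ=(B^\circ)^{-1}\gamma$, and $G^{1/2}\hat\theta=\hat B^{-1}\hat\gamma$, we have
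\begin{equation}\label{eq:theta}
|\theta^\circ-\theta|_G=o_P(\sqrt{J_n}),\qquad |\hat\theta-\theta^\circ|_G=O_P(\kappa_n\sqrt{J_n/n}).
\end{equation}

(IV) We expand the estimator. Since $n^{-1}\sum_i\omega_iA_i=1$ and $|\phi_j''|\le1$,
$$
\hat m(\tau_n)=\hat m(\tilde\tau)+(\tilde\tau-\tau_n)\hat b+\varrho,\qquad|\varrho|\le\sqrt d\,(\tilde\tau-\tau_n)^2/2 .
$$
Therefore $\hat J(\hat\tau_\eff-\tau_n)=\hat\theta^\top\{\hat m(\tau_n)-\varrho\}$, and
$$
\frac{\sqrt n\,\hat J(\hat\tau_\eff-\tau_n)}{\sqrt{J_n}}
=M_n(\bar v_n)+\frac{(\theta^\circ-\theta)^\top M_n(\Phi)}{\sqrt{J_n}}+\frac{(\hat\theta-\theta^\circ)^\top M_n(\Phi)}{\sqrt{J_n}}-\frac{\sqrt n\,\hat\theta^\top\varrho}{\sqrt{J_n}}.
$$
By \eqref{eq:Mn} and \eqref{eq:theta}, the second term is $o_P(1)$. Since $|x|\le|x|_G/\sqrt\lambda$, the third is $O_P(\kappa_n^{3/2}/\sqrt n)=o_P(1)$. Since $|\hat\theta|^2\le\hat J/\lambda$, the fourth is $O_P(\sqrt{\kappa_n/n})$. Together with (I) and (III), this gives the limit law.

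(V) Finally, $J_n$ is the maximum of $2b^\top\vartheta-\vartheta^\top G\vartheta$ over $\vartheta\in\mathbb R^d$. Fix a finite combination $v=\sum_j\vartheta_j\phi_j$. For large $n$,
$$
J_n\ge2D_{P_n}(v)-\|v\|^2_{P_n}-\lambda_n|\vartheta|^2 .
$$
If $\Delta(P_n,P)\to0$, the right side tends to $2D_P(v)-\|v\|_P^2$ by Lemma~\ref{lem:cont}. Lemma~\ref{lem:dense} then gives $\liminf J_n\ge J(P)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:score}}

\begin{proof}
Consider the Hilbert space of pairs $z_a=z_a(U(a),X)$ with squared norm $E\{z_1^2/\pi_{[S]}+z_0^2/(1-\pi_{[S]})\}$. Embed $\cV$ in it by $v\mapsto(v,v)$. On this subspace, $D$ has norm $\sqrt J$. Let $(z_0,z_1)$ be its Riesz representer in the closure of $\cV$, and put $s_1=z_1/\pi_{[S]}$ and $s_0=-z_0/(1-\pi_{[S]})$. Then $E\{\pi_{[S]}s_1^2+(1-\pi_{[S]})s_0^2\}=J$, and
\begin{equation}\label{eq:riesz}
D(v)=E\{s_1v(U(1),X)\}-E\{s_0v(U(0),X)\},\qquad v\in\cV .
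\end{equation}
Taking $v=h(x)$ shows that $E(s_1\mid X)=E(s_0\mid X)$. Let $c$ be the common mean of $s_0$ and $s_1$. By \eqref{eq:moment}, the pair $(s_0-c,s_1-c)$ also satisfies \eqref{eq:riesz}. The Cauchy--Schwarz inequality then gives $D(v)^2\le(J-c^2)\|v\|^2$, so $c=0$. This proves (i).

Next take $v=\phi(u)\one\{w(x)\in B\}$, where $\phi$ is smooth with compact support. Equation \eqref{eq:riesz} gives $E\{\phi'(Y(0))\mid W\}=E\{\phi(Y(0))\ell(Y(0),W)\mid W\}$ almost surely. Let $F_w$ be the law of $Y(0)$ given $W=w$. Using a countable dense family of $\phi$, we see that for almost every $w$ the distributional derivative of the measure $F_w$ is the finite signed measure $-\ell F_w$. Hence $F_w$ has the density $f(u,w)=-\int_{(-\infty,u]}\ell(y,w)F_w(dy)$. It follows that $f$ is absolutely continuous in $u$, with $f'=-\ell f$.

Differentiating $\sqrt{f+\varepsilon}$ and letting $\varepsilon\to0$ gives
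$$
\sqrt{f(u+t,w)}-\sqrt{f(u,w)}=-\frac12\int_0^t(\ell\sqrt f)(u+y,w)\,dy .
$$
The function $\ell\sqrt f$ is square integrable and translation is continuous in $L_2$, which proves (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lan}}

\begin{proof}
Expansions of this kind are due to \citet{Rafi2023} and \citet{Armstrong2022}. We give the short argument for our setting. Let $\gamma_k=E(s_a\mid S=k)$, which does not depend on $a$ because the two arms have the same stratum probabilities for every $t$. The law of $S$ is differentiable in quadratic mean with score $\gamma_S$. The law $R^a_t(\cdot\mid S=k)$ is differentiable in quadratic mean with score $s_a-\gamma_k$.

The design cancels from the likelihood ratio. What remains is the ratio for the strata, multiplied by the ratios for $2K$ samples that are independent and identically distributed given $\cF_n$. Their sizes, divided by $n$, converge in probability to $p_{[k]}\pi_{[k]}$ and $p_{[k]}(1-\pi_{[k]})$. For a sample of size $m$ from a family with score $s$, and $h_m\to h$, the log likelihood ratio at $h_m/\sqrt m$ is $hm^{-1/2}\sum s-h^2Es^2/2+o_P(1)$ \citep[Theorem~7.2]{V1998}.

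Apply this to the strata and, conditionally on $\cF_n$, to each of the $2K$ samples. Adding the results gives the stated expansion, with
$$
Z_n=\frac1{\sqrt n}\sumn\gamma_{S_i}+\frac1{\sqrt n}\sumn\{s_{A_i}(Y_i,X_i)-\gamma_{S_i}\}.
$$
The first sum is $\cF_n$-measurable and converges to $N(0,E\gamma_S^2)$. Given $\cF_n$, the second converges to $N(0,J_s-E\gamma_S^2)$. Hence $Z_n\cd N(0,J_s)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Armstrong(2022)]{Armstrong2022}
Armstrong, T.~B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

\bibitem[Athey et~al.(2023)]{Athey2023}
Athey, S., Bickel, P.~J., Chen, A., Imbens, G.~W., and Pollmann, M. (2023). Semiparametric estimation of treatment effects in randomised experiments. \emph{J. R. Stat. Soc. B}, 85:1615--1638.

\bibitem[Beran(1974)]{Beran1974}
Beran, R. (1974). Asymptotically efficient adaptive rank estimates in location models. \emph{Ann. Statist.}, 2:63--74.

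\bibitem[Bugni et~al.(2018)]{Bugni2018}
Bugni, F.~A., Canay, I.~A., and Shaikh, A.~M. (2018). Inference under covariate-adaptive randomization. \emph{J. Amer. Statist. Assoc.}, 113:1784--1796.

\bibitem[Bugni et~al.(2019)]{Bugni2019}
Bugni, F.~A., Canay, I.~A., and Shaikh, A.~M. (2019). Inference under covariate-adaptive randomization with multiple treatments. \emph{Quant. Econ.}, 10:1747--1785.

\bibitem[Byambadalai et~al.(2025)]{Byambadalai2025}
Byambadalai, U., Hirata, T., Oka, T., and Yasui, S. (2025). On efficient estimation of distributional treatment effects under covariate-adaptive randomization. In \emph{International Conference on Machine Learning}.

\bibitem[Cox(1985)]{Cox1985}
Cox, D.~D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. \emph{Ann. Inst. Statist. Math.}, 37:271--288.

\bibitem[Efron(1971)]{Efron1971}
Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika}, 58:403--417.

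\bibitem[Ghosh et~al.(2021)]{Ghosh2021}
Ghosh, A., Deb, N., Karmakar, B., and Sen, B. (2021). Robustness and efficiency of Rosenbaum's rank-based estimator in randomized trials: A design-based perspective. arXiv:2111.15524.

\bibitem[H\'ajek(1972)]{Hajek1972}
H\'ajek, J. (1972). Local asymptotic minimax and admissibility in estimation. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, 1:175--194.

\bibitem[Huber(1964)]{Huber1964}
Huber, P.~J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 35:73--101.

\bibitem[Hyv\"arinen(2005)]{Hyvarinen2005}
Hyv\"arinen, A. (2005). Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.}, 6:695--709.

\bibitem[Li et~al.(2024)]{Li2024}
Li, H., Ma, W., Ma, Y., and Liu, H. (2024). Treatment effect estimation under covariate-adaptive randomization with heavy-tailed outcomes. arXiv:2407.05001.

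\bibitem[Lou et~al.(2026a)]{Lou2026a}
Lou, Z., Shao, J., Ye, T., Wang, T., Yi, Y., and Du, Y. (2026a). Covariate adjustment for Wilcoxon two sample statistic and test. arXiv:2602.16040.

\bibitem[Lou et~al.(2026b)]{Lou2026b}
Lou, Z., Shao, J., Qian, Y., Wang, T., Yi, Y., Du, Y., and Ye, T. (2026b). Shape-preserving covariate adjustment via empirical likelihood in randomized experiments. arXiv:2608.19423.

\bibitem[Ma et~al.(2026)]{Ma2026}
Ma, W., Wu, Z., and Zhang, Z. (2026). Integrating heterogeneous information in randomized experiments: A unified calibration framework. arXiv:2603.07055.

\bibitem[Newey(1988)]{Newey1988}
Newey, W.~K. (1988). Adaptive estimation of regression models via moment restrictions. \emph{J. Econometrics}, 38:301--339.

\bibitem[Peng and Schick(2005)]{Peng2005}
Peng, H. and Schick, A. (2005). Efficient estimation of linear functionals of a bivariate distribution with equal, but unknown, marginals: The least-squares approach. \emph{J. Multivariate Anal.}, 95:385--409.

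\bibitem[Pocock and Simon(1975)]{Pocock1975}
Pocock, S.~J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics}, 31:103--115.

\bibitem[Rafi(2023)]{Rafi2023}
Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. arXiv:2305.08340.

\bibitem[Stone(1975)]{Stone1975}
Stone, C.~J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.}, 3:267--284.

\bibitem[van~der Vaart(1998)]{V1998}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van~der Vaart and Wellner(1996)]{VW1996}
van~der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Ye et~al.(2022)]{Ye2022}
Ye, T., Yi, Y., and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. \emph{Biometrika}, 109:33--47.

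\bibitem[Zelen(1974)]{Zelen1974}
Zelen, M. (1974). The randomization and stratification of patients to clinical trials. \emph{J. Chronic Dis.}, 27:365--375.

\bibitem[Zhang et~al.(2008)]{Zhang2008}
Zhang, M., Tsiatis, A.~A., and Davidian, M. (2008). Improving efficiency of inferences in randomized clinical trials using auxiliary covariates. \emph{Biometrics}, 64:707--715.

\bibitem[Zhang and Zheng(2020)]{ZhangZheng2020}
Zhang, Y. and Zheng, X. (2020). Quantile treatment effects and bootstrap inference under covariate-adaptive randomization. \emph{Quant. Econ.}, 11:957--982.

\end{thebibliography}

\end{document}
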